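\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{pp}[theo]{P}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\hR{\widehat{\R}}
\def\hH{\widehat{\H}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\Q{{\bf Q}}
\def\G{\mathcal{G}}
\def\U{\mathcal{U}}
\def\e{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof that loop erased random walk on a planar graph converges to chordal SLE(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a random walk on a directed, weighted planar graph that satisfies an invariance principle, and condition it to cross a simply connected domain from one boundary point to another. We give a short, self-contained proof of Suzuki's theorem that its loop erasure converges to chordal SLE$_2$. The conditioning is handled by one qualitative lemma: discrete harmonic functions that vanish on the boundary and have a positive limit are eventually nonnegative up to the boundary. The lemma yields both the tightness of the curves and the convergence of the martingale observable. Suzuki's hypotheses on an invariant measure and on the dual walk are not needed.
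\end{abstract}

\section{Introduction}

Schramm \cite{S} introduced the processes SLE$_\kappa$ in order to describe the scaling limit of planar loop erased random walk (LERW), and Lawler, Schramm and Werner \cite{LSW} proved that LERW from an interior point of a lattice domain converges to radial SLE$_2$. Zhan \cite{Z1} treated the chordal case on the square lattice. Yadin and Yehudayoff \cite{YY} showed that the radial theorem needs only the planarity of the graph and the convergence of the walk to Brownian motion. Suzuki \cite{Su} obtained the chordal theorem for such graphs, in domains that are analytic near the two marked points. Uchiyama \cite{U} then removed the analyticity at the starting point, assuming the invariance principle from a single vertex only. On the square lattice rough boundaries can also be treated by estimates that hold uniformly down to the lattice scale, as in Chelkak and Wan \cite{CW}, but an invariance principle does not supply such estimates.

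In this paper we reprove both main theorems of \cite{Su}. Informally, the result is as follows. Suppose that the walk converges to Brownian motion up to time change, uniformly in the starting point. Start it near a boundary point of a bounded simply connected domain $D$ and condition it to exit near another. After a conformal map to the half plane, the reversed loop erasure converges to chordal SLE$_2$, both uniformly and with respect to the driving function (Theorem \ref{main1}). If $\partial D$ is analytic near the two points, the loop erasure converges uniformly in $D$ itself (Theorem \ref{main2}). Nothing is assumed about the dual walk.

The proof in \cite{Su} imports the Poisson kernel approximation, which is the main technical result of \cite{YY}. It combines this with hitting estimates for the conditioned walk to compute two moments of each mesoscopic increment of the driving function, and then applies the Skorokhod embedding. Uniform convergence is obtained by repeating this for the dual walk and invoking a theorem of Sheffield and Sun \cite{SS}. The proof in \cite{U} rests on an extension of the hitting estimates to rough boundaries.

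We use none of these results. The only statement we need about the starting point is Lemma \ref{sign}, a discrete substitute for Hopf's boundary lemma, which follows from the maximum principle. We apply it twice. The first application bounds the conditioned walk by a constant times the unconditioned one, so that it is tight. Its loop erasure is then tight too, because erasing loops cannot create oscillations, and a finite union bound shows that the limits are simple curves. The second application gives the limit of the martingale observable, and L\'evy's theorem identifies the curve. No rate of convergence is needed at any step.

Several ingredients are borrowed. The observable was proposed in \cite[Remark 3.6]{LSW} and is the one used in \cite{Su}. Reading the driving function off its expansion at infinity, once tightness is known, is the method of Smirnov \cite{Sm}; see also \cite{KS,CW}. Proposition \ref{poisson} is essentially \cite[Lemma 1.2]{YY}. We prove it by the compactness scheme of \cite[Theorem 3.13]{CS}, using paths given by the maximum principle as in \cite{YY,U}. The exclusion of double points is a qualitative form of the quasi-loop argument of \cite{S}. Finally, the idea of letting the walk move outside $D$, and of passing information to the starting vertex by planarity, is Uchiyama's (see \cite[Proposition 6.1]{Su}). What we add is Lemma \ref{sign}, its proof by truncation, and the reduction of the whole theorem to it.

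Section 2 collects standard facts on conformal maps and Loewner chains. Section 3 introduces the walk, the observable and the limit of the Green function. The main theorems are stated and proved in Section 4, where Lemma \ref{sign} is taken for granted. That lemma is proved in Section 5.

\section{Loewner chains and SLE}

Standard facts are stated under the heading {\bf P}. We write $B(z,r)$ for an open disc, $\D=B(0,1)$, $\H$ for the upper half plane, $\hR=\R\cup\{\infty\}$ and $\hH=\H\cup\hR$. The compact set $\hH$ carries the spherical metric, and $\diam_*$ denotes spherical diameter.

\subsection{Conformal maps and Brownian motion}

The first fact is the usual consequence of the Beurling estimate and Koebe's theorem; see \cite[Sections 3.2 and 3.8]{L1}.

\begin{pp}\label{beurling}
Let $f:\Omega\to\H$ be a conformal bijection, let $B(o,r)\subset\Omega$, and let $f(o)$ belong to a compact set $\Lambda\subset\H$. Then every connected set $A\subset\Omega$ satisfies $\diam_* f(A)\le C(\Lambda)(\diam A/r)^{1/2}$.
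\end{pp}

In particular, a segment in $\Omega$ that ends on $\partial\Omega$ is mapped to a curve that ends at a point of $\hR$. The second fact holds because, in each dyadic annulus, Brownian motion has a fixed chance to wind around the centre and cross its own path.

\begin{pp}\label{loops}
For each $\e>0$ there is $\eta\in(0,\e)$ with the following property. Let $Z$ be a Brownian motion from $z$, stopped on leaving $B(z,\e)$. With probability at least $1-\e$, every curve that is uniformly within $\eta$ of $Z$ contains a loop surrounding $B(z,2\eta)$.
\end{pp}

\subsection{The metric on curves}

For curves $\beta,\beta':[0,1]\to\C\cup\{\infty\}$, let $d_\U(\beta,\beta')$ be the infimum of their uniform spherical distance over increasing reparametrizations. Curves at distance zero are identified. Let $N_\e(\beta)$ be the least number of consecutive pieces of spherical diameter at most $\e$ into which $\beta$ can be cut.

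\begin{pp}[\cite{AB}]\label{tight}
A sequence of random curves $\beta_n$ in $\hH$ is tight for $d_\U$ if and only if the sequence $N_\e(\beta_n)$ is tight for every $\e>0$.
\end{pp}

\subsection{Chordal Loewner chains}

Let $\beta$ be a simple curve that starts on $\R$ and then runs in $\H$. Let $g_t:\H\setminus\beta[0,t]\to\H$ be the conformal map with $g_t(z)-z\to0$ at $\infty$. The curve is parametrized by capacity if $g_t(z)=z+2t/z+\cdots$. Its driving function $U(t)=g_t(\beta(t))$ is then continuous and determines $\beta$.

\begin{pp}[{\cite[Sections 3.4 and 4.1]{L1}}]\label{loewner}
If $\beta[0,t]\subset\{|z|\le R\}$, then $|g_t(z)-z|\le3R$ and $|U(t)|\le4R$. Moreover $g_t$ extends by reflection to $\{|z|>R\}$, and $g_t(z)=z+2t/z+O(|z|^{-2})$ at $\infty$, with a constant depending only on $R$. Conversely, if $\beta(0)=0$, then $|\beta(t)|\le4(\sqrt t+\sup_{s\le t}|U(s)|)$.
\end{pp}

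\begin{pp}\label{contin}
Let $\beta_n$ and $\beta$ be such simple curves, parametrized injectively by $[0,1]$, where $\beta(1)=\infty$ is allowed. Suppose that $\beta_n\to\beta$ uniformly and $s_n\to s<1$. Then the conformal map, the capacity and the final driving value of $\beta_n[0,s_n]$ converge to those of $\beta[0,s]$. Hence the driving functions converge locally uniformly on the lifetime of $\beta$.
\end{pp}

Indeed, the maps $g^n$ of $\beta_n[0,s_n]$ and their capacities converge by Carath\'eodory's kernel theorem. So $g^n(\beta_n(s'))$ converges for $s'\in(s,1)$. By P \ref{beurling}, this point is close to the driving value $g^n(\beta_n(s_n))$ when $s'$ is close to $s$, uniformly for large $n$.

Chordal SLE$_2$ in $\H$ is the random simple curve from $0$ to $\infty$ for which $U/\sqrt2$ is a standard Brownian motion. Chordal SLE$_2$ in $D$ from $a$ to $b$ is its preimage under a conformal map $\phi:D\to\H$ with $\phi(a)=0$ and $\phi(b)=\infty$.

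\section{Loop erased random walks}

\subsection{The walk and its loop erasure}

The setting is that of \cite{Su}. The set $V\subset\C$ contains $0$ and has finitely many points in each compact set. An irreducible Markov chain $S$ on $V$ has transition probabilities $p(u,v)$. The edges are the directed segments $[u,v]$ with $p(u,v)>0$. The graph is planar: two different segments can meet only at a common endpoint. Paths are identified with their linear interpolations, and $\P_v$ is the law of the walk from $v$. We scale the graph by $\delta>0$ and keep the notation $S$ and $p$.

\begin{defi}\label{ip}
The walk satisfies the invariance principle if for every compact $\Lambda\subset\D$ and every $\e>0$ the following holds for all small $\delta$. For each $v\in\Lambda\cap\delta V$, the scaled walk and Brownian motion, both started at $v$ and stopped on leaving $\D$, can be coupled so that their $d_\U$-distance exceeds $\e$ with probability less than $\e$.
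\end{defi}

We assume this throughout. Fix a sequence $\delta_n\to0$ and put $V_n(A)=\delta_nV\cap A$. Fix a bounded simply connected domain $D$. After a dilation we may assume that $D\subset\frac12\D$.

The edges that meet $\frac34\D$ have length $o(1)$, uniformly. Otherwise a subsequence of them would contain segments converging to a nondegenerate segment in $\D$. With probability bounded below, the walk from $0$ would make a small loop around its midpoint, contrary to planarity. Since that walk also visits any given disc in $\D$ with probability bounded below, the vertices become dense in $\frac34\D$. From P \ref{loops} we also obtain the following.

\begin{itemize}
\item[(L)] For each $\e>0$ there is $\eta>0$ such that, for large $n$ and all $v\in V_n(D)$, the walk from $v$ surrounds $B(v,\eta)$ before leaving $B(v,\e)$ with probability at least $1-\e$.
\end{itemize}

For a domain $\Omega\subset D$, let $\tau=\tau_\Omega$ be the first $k$ for which $[S_{k-1},S_k]$ meets $\partial\Omega$. It is finite almost surely. This exit edge is always cut at its first point on $\partial\Omega$. A function $f$ on $V_n(\Omega)$ is \emph{harmonic} at $v$ if
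\[
f(v)=\sum_{u:\,[v,u]\subset\Omega}p(v,u)f(u).
\]
Thus zero boundary values are part of the definition. The Green function $\G_\Omega(v,y)$ is the expected number of visits to $y$ before $\tau$. As a function of $v$ it is superharmonic, and harmonic off $y$. We use the maximum principle in the following form.

\begin{itemize}
\item[(M)] If $f$ is harmonic on $A\subset V_n(\Omega)$ and $f(v)>0$, then there is a path in $\Omega$ from $v$ to $V_n(\Omega)\setminus A$ on whose vertices $f\ge f(v)$.
\end{itemize}

If there were no such path, stopping the martingale $f(S_k)1_{k<\tau}$ when it first falls below $f(v)$ would give $f(v)<f(v)$.

The loop erasure $L[\omega]$ of a finite path $\omega$ is obtained by deleting its loops in chronological order. The last visits of $\omega$ to the vertices of $L[\omega]$ occur in the order of $L[\omega]$. After its last visit to such a vertex $m$, the path $\omega$ avoids the part of $L[\omega]$ up to $m$, and that part is an initial segment of $L[\omega[0,k]]$ at all later times $k$.

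\subsection{The martingale observable}

Let $e$ be an exit edge of $D$ with initial vertex $y$, and let $\G_D(x,y)>0$. Condition the walk from $x$ to exit through $e$, and let $\gamma=(\gamma_0,\gamma_1,\dots,x)$ be the reversal of its loop erasure. Thus $\gamma_0\in\partial D$ and $\gamma_1=y$. For $j\ge1$ and a vertex $w$ put
\[
D_j=D\setminus\gamma[0,j-1],\qquad M_j=\frac{\G_{D_j}(w,\gamma_j)}{\G_{D_j}(x,\gamma_j)} .
\]

\begin{prop}\label{mart}
We have $\E[M_{j+1}\mid\gamma[0,j]]=M_j$, provided that $x,w\notin\gamma[0,j]$ and that every one-step extension of $\gamma[0,j]$ with $\G_{D_{j+1}}(w,\gamma_{j+1})>0$ also has $\G_{D_{j+1}}(x,\gamma_{j+1})>0$.
\end{prop}

\begin{proof}
The weight $p(\omega)$ of a path is the product of its transition probabilities. For $A\subset V_n(D)$ let $P_A=(p(u,v)1_{[u,v]\subset D})_{u,v\in A}$ and $\Delta(A)=\det(I-P_A)$. We recall Lawler's formula (see \cite{L2}). Decompose a path at its last visits to the vertices of its loop erasure and apply Cramer's rule. This shows that the paths in $D$ with vertices in $A$ and loop erasure $\omega=(\omega_0,\dots,\omega_m)$ have total weight
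\begin{equation}\label{weight}
p(\omega)\prod_{i=0}^m\big(I-P_{A\setminus\{\omega_0,\dots,\omega_{i-1}\}}\big)^{-1}(\omega_i,\omega_i)
=p(\omega)\frac{\Delta(A\setminus\omega)}{\Delta(A)} .
\end{equation}
Let $\mu_v(\alpha)$ be the weight of the paths in $D$ from $v$ to $y$ whose loop erasure ends with $\alpha=(\gamma_j,\dots,\gamma_1)$. Sum (\ref{weight}) over the part of $\omega$ from $v$ to $\gamma_j$, and compare with (\ref{weight}) for $A=V_n(D_j)$. By planarity an edge in $D$ between vertices of $D_j$ lies in $D_j$, so we get
\[
\mu_v(\alpha)=p(\alpha)\,\frac{\Delta(V_n(D_j))}{\Delta(V_n(D))}\,\G_{D_j}(v,\gamma_j).
\]
Hence $M_j=\mu_w(\alpha)/\mu_x(\alpha)$. A one-step extension $\alpha'$ has conditional probability $\mu_x(\alpha')/\mu_x(\alpha)$. By the proviso, the conditional mean of $M_{j+1}$ is therefore $\sum_{\alpha'}\mu_w(\alpha')/\mu_x(\alpha)=M_j$.
\end{proof}

\subsection{Limits of discrete harmonic functions}

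Call a sequence of conformal bijections $\phi_n:\Omega_n\to\H$, with $\Omega_n\subset D$, \emph{admissible} if all the $\Omega_n$ contain a fixed disc whose centre is mapped into a fixed compact subset of $\H$. Then P \ref{beurling} holds uniformly in $n$. In particular the images of edges have spherical diameter $o(1)$.

\begin{lem}\label{conf}
Let $(\phi_n)$ be admissible, and let $v_n\in V_n(\Omega_n)$ satisfy $\phi_n(v_n)\to z\in\hH$. Under $\P_{v_n}$, the curve $\phi_n(S[0,\tau_{\Omega_n}])$ converges in law to Brownian motion from $z$ stopped on $\hR$, which is a constant curve if $z\in\hR$.
\end{lem}

\begin{proof}
Couple $S$ with a Brownian motion $Z$ from $v_n$, and parametrize them so that their uniform distance tends to $0$ in probability. Take $\e,\eta$ as in P \ref{loops}, and let $T$ be the first time at which $Z$ is within $\eta$ of $\partial\Omega_n$. Up to time $T$ the segment between the two curves lies in $\Omega_n$, so their images are $o(1)$ apart by P \ref{beurling}. After $T$, with probability at least $1-\e-o(1)$, both curves surround a point of $\partial\Omega_n$ inside $B(Z_T,2\e)$, and so leave $\Omega_n$ there. The remaining parts of the images then have diameter $O(\sqrt\e)$. Finally, $\phi_n(Z)$ is a time-changed Brownian motion, whose law depends continuously on its starting point in $\hH$.
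\end{proof}

Since $\hH$ is compact, this approximation is uniform in the starting vertex. Let
\[
K(z)=\Im(-1/z),\qquad z\in\hH\setminus\{0\}.
\]

\begin{prop}\label{poisson}
Let $(\phi_n)$ be admissible and let $\phi_n(y_n)\to0$. Suppose that $\G_{\Omega_n}(v_n,y_n)>0$ for some vertices $v_n$ with $\phi_n(v_n)$ bounded away from $0$. Then there are positive multiples $h_n$ of $\G_{\Omega_n}(\cdot,y_n)$ such that $h_n-K\circ\phi_n\to0$ uniformly on $\{|\phi_n|\ge\e\}$ for every $\e>0$.
\end{prop}

\begin{proof}
Start with $h_n=\G_{\Omega_n}(\cdot,y_n)$. If $h_n(v)>0$, then (M) gives a path $\pi_v$ from $v$ to $y_n$ on which $h_n\ge h_n(v)$. By planarity, a walk that meets $\pi_v$ visits one of its vertices. Optional stopping therefore gives
\begin{equation}\label{path}
h_n(u)\ge h_n(v)\,\P_u(S\text{ meets }\pi_v\text{ before }\tau).
\end{equation}

\emph{Boundedness.} Choose vertices $o_n$ with $\phi_n(o_n)\to i$. Draw two smooth curves in $\H$ from $i$, one to each real half line, whose final portions lie in $\{\e/2<|z|<\e\}$ and cross each other transversally. By Lemma \ref{conf}, with probability at least $c(\e)>0$ the images of two independent walks from $o_n$ follow these curves so closely that together they separate $\phi_n(y_n)$ from $\{|z|\ge\e\}$ in $\H$. If $|\phi_n(v)|\ge\e$, one of the two walks then meets $\pi_v$. So (\ref{path}) gives
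\[
h_n(v)\le 2h_n(o_n)/c(\e)\qquad\text{when }|\phi_n(v)|\ge\e .
\]
In particular $h_n(o_n)>0$ for large $n$, and we normalize so that $h_n(o_n)=1$.

\emph{Equicontinuity.} Suppose that $\phi_n(u)$ and $\phi_n(v)$ are close points of a fixed compact subset of $\H$. By Koebe's theorem, $u$ and $v$ are close to each other and stay away from $y_n$ and $\partial\Omega_n$. By (L), the probability in (\ref{path}) is then close to $1$ for large $n$. Exchanging $u$ and $v$, we see that $|h_n(u)-h_n(v)|$ is small. Next, for $|\phi_n(v)|\ge3\e$, optional stopping gives
\[
h_n(v)\le \frac2{c(\e)}\,\P_v(S\text{ enters }\{|\phi_n|\le2\e\}\text{ before }\tau).
\]
By Lemma \ref{conf}, this is small when $\phi_n(v)$ is close to $\hR$ and $n$ is large.

By the Arzel\`a--Ascoli argument, every subsequence has a further one along which $h_n-h\circ\phi_n\to0$ uniformly on each set $\{|\phi_n|\ge\e\}$. Here $h\ge0$ is continuous on $\hH\setminus\{0\}$, vanishes on $\hR\setminus\{0\}$, and has $h(i)=1$. Optional stopping and Lemma \ref{conf} give the mean value property of $h$. The Herglotz representation now forces $h=K$.
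\end{proof}

\section{Scaling limit}

Let $a,b$ be distinct prime ends of $D$, and let $\phi:D\to\H$ be conformal with $\phi(a)=0$ and $\phi(b)=\infty$. Let $x_n\in V_n(D)$, and let $e_n$ be an exit edge with initial vertex $y_n$, such that
\[
\phi(x_n)\to\infty,\qquad\phi(y_n)\to0,\qquad\G_D(x_n,y_n)>0 .
\]
Let $X^n$ be the walk from $x_n$, stopped on leaving $D$ and conditioned to leave through $e_n$. Denote its law by $\Q_n$, and let $\gamma^n$ be the reversal of $L[X^n]$.

\begin{theo}\label{main1}
Suppose that the walk satisfies the invariance principle and that $D$ is bounded and simply connected. Then $\phi\circ\gamma^n$ converges in law to chordal SLE$_2$ in $\H$, both for $d_\U$ and for locally uniform convergence of driving functions.
\end{theo}

\noindent{\sc Remark.} This contains \cite[Theorem 5.1]{Su}. There the walk begins with an edge entering $D$, and $x_n$ is the inner end of that edge; the extra segment does not affect either limit. Since the sequences $x_n,e_n$ are arbitrary, the theorem also holds for mixtures over entrance and exit edges near $b$ and $a$. This covers the case in which boundary vertices are prescribed instead of edges.

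\medskip
The proof rests on the next lemma, which is proved in Section 5.

\begin{lem}\label{sign}
Let $R>0$ and $O=\{z\in D:|\phi(z)|>R\}$. Let $f$ be continuous on $\{z\in\hH:|z|\ge R\}$, positive at the points of $\H$ and zero at those of $\hR$. Let $f_n:V_n(D)\to\R$ be harmonic on $V_n(O)$, and suppose that $f_n-f\circ\phi\to0$ uniformly on $V_n(O)$. Then $f_n(x_n)\ge0$ for all large $n$.
\end{lem}

From now on $\tau=\tau_D$, and $h_n$ is the multiple of $\G_D(\cdot,y_n)$ given by Proposition \ref{poisson} with $\phi_n=\phi$. The conditioned walk is the $h_n$-transform of $S$. That is, if $T$ is a stopping time and the event $E\subset\{T<\tau\}$ is determined at time $T$, then
\begin{equation}\label{doob}
\Q_n(E)=\E_{x_n}[h_n(S_T);E]\,/\,h_n(x_n).
\end{equation}

\subsection{Tightness}

\begin{lem}\label{walk}
The curves $\phi\circ X^n$ are tight. Every subsequential limit runs from $\infty$ to $0$ and lies in $\H$ except at its two ends.
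\end{lem}

\begin{proof}
Let $\sigma_R$ be the first time at which the walk is at a vertex of $\{|\phi|\le R\}$, and let $q_n(v)=\P_v(\sigma_R<\tau)$. By Lemma \ref{conf}, $q_n-q\circ\phi\to0$ uniformly on $\{|\phi|\ge2R\}$, where $q$ is the harmonic measure of the semicircle in $\H\cap\{|z|>R\}$. Schwarz reflection in the variable $-1/z$ gives a constant $C_R$ with $q<C_RK$ on $\H\cap\{|z|\ge2R\}$. Lemma \ref{sign}, applied to $C_Rh_n-q_n$, yields
\[
q_n(x_n)\le C_R\,h_n(x_n)\qquad\text{for large }n .
\]
Since $h_n$ is bounded on $\{|\phi|\ge r\}$, it follows from (\ref{doob}) that
\begin{equation}\label{dom}
\Q_n(E)\le C(R,r)\,\P_{x_n}(E\mid\sigma_R<\tau)
\end{equation}
for every event $E\subset\{\sigma_R\le T<\tau,\ |\phi(S_T)|\ge r\}$ determined at time $T$.

Let $0<\rho<r<R$, and cut $\phi\circ X^n$ at the times $\sigma_R$ and $\sigma_\rho$. The first piece has spherical diameter $O(1/R)$.

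For the last piece, let $T$ in (\ref{dom}) be the first time after $\sigma_\rho$ at which $|\phi|\ge r$. By Lemma \ref{conf}, $\limsup_n\Q_n(T<\tau)\to0$ as $\rho\to0$. So we can fix $\rho$ such that, for large $n$, the last piece lies in $B(0,2r)$ with probability at least $1-r$.

Prolong the middle piece by an unconditioned walk until it leaves $D$. Apply (\ref{dom}) with $T=\sigma_\rho$ and with $\rho/2$ in place of $r$. It shows that the law of the prolonged piece is at most a constant times that of the image of an unconditioned walk with a random starting point. By Lemma \ref{conf} the prolonged pieces are tight, and their limit laws are absolutely continuous with respect to Brownian motion from a random point stopped on $\hR$. So the middle pieces are tight, and their limits lie in $\H$ except possibly at the final point.

Letting $R\to\infty$ and $r\to0$ and using P \ref{tight}, we obtain both assertions.
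\end{proof}

\begin{prop}\label{simple}
The curves $\phi\circ\gamma^n$ are tight. Every subsequential limit is almost surely a simple curve from $0$ to $\infty$ in $\H\cup\{0,\infty\}$.
\end{prop}

\begin{proof}
We work with $\lambda^n=L[X^n]$. Its vertices form a subsequence of those of $X^n$, and the images of edges are small. Hence
\[
N_{2\e}(\phi\circ\lambda^n)\le N_\e(\phi\circ X^n)\qquad\text{for large }n,
\]
and tightness follows from P \ref{tight}. Pass to a subsequence and a coupling in which $(\phi\circ X^n,\phi\circ\lambda^n)\to(X,\lambda)$ almost surely, and parametrize the limits without intervals of constancy. Any finitely many points of $\lambda$ are visited by $X$ in the same order. So, by Lemma \ref{walk}, $\lambda$ lies in $\H$ except at its ends. It remains to exclude double points in $\H$.

Fix $\e>0$ and a compact set $\Lambda\subset D$. Define the \emph{marks} of a path as follows. The $0$th mark is its first vertex, and each further mark is the first later vertex whose image is at spherical distance at least $\e$ from that of the previous mark. Both $X^n$ and $\lambda^n$ have at most $N_{\e/2}(\phi\circ X^n)$ marks. Let $T_k$ be the time of the $k$th mark of $X^n$. For $l\ge1$ let $\beta_{k,l}$ be the part of $L[X^n[0,T_k]]$ up to its $l$th mark. Let $E_n(k,l,\eta)$ be the event that $\beta_{k,l}$ exists and that, from time $T_k$ on, $X^n$ visits a vertex of $\Lambda$ at distance less than $\eta$ from $\beta_{k,l}$ but never meets $\beta_{k,l}$. Then
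\begin{equation}\label{miss}
\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \Q_n(E_n(k,l,\eta))=0 .
\end{equation}
Indeed, $\beta_{k,l}$ is known at the stopping time $T_k$, and its diameter is bounded below by P \ref{beurling}. Apply the Markov property at the first of the visits in question. By (L), an unconditioned walk would meet $\beta_{k,l}$ before leaving a small disc, except with small probability. By (\ref{doob}), conditioning multiplies that probability by a bounded factor, since $h_n$ is bounded above and below near $\Lambda$.

Now suppose that $\lambda(s)=\lambda(t)$ lies in the interior of $\phi(\Lambda)$ and that $\lambda[s,t]$ reaches distance more than $4\e$ from this point. For large $n$, the path $\lambda^n$ then contains, in this order, a vertex $v$, a mark $m$ and a vertex $v'$, where $\phi(v)$ and $\phi(v')$ tend to $\lambda(s)$ and $\phi(m)$ is more than $2\e$ away from $\phi(v')$. Say that $m$ is the $l$th mark. Some $T_k$ falls after the last visit of $X^n$ to $m$ and no later than its last visit to $v'$. For this $k$, the path $\beta_{k,l}$ is the part of $\lambda^n$ up to $m$. It contains $v$ and is never met again. So for every $\eta>0$ and all large $n$, one of the events $E_n(k,l,\eta)$ occurs. For every $J$, such a double point therefore has probability at most
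\[
\limsup_n\Q_n\big(N_{\e/2}(\phi\circ X^n)>J\big)+\sum_{k,l\le J}\limsup_n\Q_n(E_n(k,l,\eta)).
\]
Let $\eta\to0$ and then $J\to\infty$. By (\ref{miss}) and Lemma \ref{walk}, the probability is zero. Countably many pairs $(\e,\Lambda)$ account for all double points in $\H$.
\end{proof}

\subsection{Convergence of the driving function}

\begin{lem}\label{obs}
Let $R>0$, let $z\in\H$ with $|z|>8R$, and let $w_n$ be vertices with $\phi(w_n)\to z$. Consider the reversed self-avoiding paths $(\gamma_0,\dots,\gamma_j)$ in $D$ that begin with $e_n$, stay in $\{|\phi|\le R\}$, and make at least one of $\G_{D_j}(w_n,\gamma_j)$ and $\G_{D_j}(x_n,\gamma_j)$ positive. For large $n$ both numbers are positive for all these paths, and uniformly over them
\[
h_n(x_n)\,\frac{\G_{D_j}(w_n,\gamma_j)}{\G_{D_j}(x_n,\gamma_j)}-K(g(z)-U)\longrightarrow0 .
\]
Here $g$ and $U$ are the conformal map and the final driving value of $\phi(\gamma[0,j-1])$.
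\end{lem}

\begin{proof}
It suffices to take one path for each $n$ and to argue along subsequences. Write $g^n,U^n$ for its data and put $\phi_n=g^n\circ\phi-U^n$. By P \ref{loewner}, the maps $\phi_n:D_j\to\H$ are admissible, and $|\phi_n|\ge R$ on $\{|\phi|\ge8R\}$. By P \ref{beurling} applied to the last edge, $\phi_n(\gamma_j)\to0$. By Montel's theorem we may assume that $g^n-U^n$ converges uniformly on $\{|\zeta|\ge8R\}$ to a function $\Phi(\zeta)=\zeta+c_0+c_1/\zeta+\cdots$, which is univalent and has real coefficients. Proposition \ref{poisson} gives positive multiples $k_n$ of $\G_{D_j}(\cdot,\gamma_j)$, extended by zero to $V_n(D)$, such that
\[
k_n-K\circ\Phi\circ\phi\to0\quad\text{uniformly on }\{|\phi|\ge8R\}.
\]
Since the coefficients are real, $K(\Phi(\zeta))/K(\zeta)\to1$ as $\zeta\to\infty$ in $\H$. So for every $\theta>1$, Lemma \ref{sign} applies, with a large enough radius, to both $\theta h_n-k_n$ and $\theta k_n-h_n$. As $h_n(x_n)>0$, this gives $k_n(x_n)/h_n(x_n)\to1$. Together with $k_n(w_n)\to K(\Phi(z))>0$, this proves the lemma.
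\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{simple}, we may pass to a subsequence and a coupling in which $\phi\circ\gamma^n$ converges almost surely to a simple curve $\beta$ from $0$ to $\infty$. Parametrize $\beta$ by capacity, with maps $g_t$ and driving function $U$. By P \ref{contin}, it suffices to show that $\beta$ has infinite lifetime and that $U/\sqrt2$ is a standard Brownian motion.

Let $T_R$ be the first time at which $|\beta|=R$. It is monotone in $R$, hence almost surely continuous at $R$ for all but countably many $R$. Fix such an $R$, a point $z\in\H$ with $|z|>16R$, and vertices $w_n$ with $\phi(w_n)\to z$. Let $J_n(t)$ be the first $j\ge1$ for which $\phi(\gamma^n[0,j-1])$ has reached capacity time $t$ or modulus $R$. For large $n$, Lemma \ref{obs} applies up to $J_n(t)$, with $2R$ in place of $R$, and it verifies the proviso of Proposition \ref{mart} for $w=w_n$. Therefore $h_n(x_n)M_{J_n(t)}$, $t\ge0$, is a martingale, bounded uniformly in $n$. By Lemma \ref{obs} and P \ref{contin}, it converges almost surely to
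\[
Y_t(z)=K\big(g_{\bar t}(z)-U(\bar t)\big),\qquad \bar t=t\wedge T_R .
\]
Testing its increments against bounded continuous functions of the stopped curve, we find that $Y_t(z)$ is a martingale for the filtration generated by $\beta[0,\bar t\,]$.

Take $z=re^{i\pi/4}$. By P \ref{loewner},
\[
Y_t(z)=\frac1{\sqrt2\,r}+\frac{U(\bar t)}{r^2}+\frac{U(\bar t)^2-2\bar t}{\sqrt2\,r^3}+O(r^{-4}),
\]
with a deterministic error bound. Letting $r\to\infty$ shows first that $U(\bar t)$ is a martingale, and then that $U(\bar t)^2-2\bar t$ is one. Doob's inequality gives $\E\sup_{s\le t\wedge T_R}U(s)^2\le8t$. By the last bound in P \ref{loewner}, it follows that $\P(T_R\le t)\to0$ as $R\to\infty$. So the lifetime is infinite, and $U$ is a continuous local martingale with $U(0)=0$ and quadratic variation $2t$. L\'evy's theorem completes the proof.
\end{proof}

\subsection{Convergence in the domain}

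The boundary is \emph{locally analytic} at $a\in\partial D$ if some univalent $F:\D\to\C$ satisfies $F(0)=a$ and $F(\D)\cap D=F(\D\cap\H)$. Let $\gamma^{a,b}_\delta$ be the loop erasure of the scaled walk that enters $D$ at $a_\delta$ and is conditioned to exit at $b_\delta$. Here $a_\delta\to a$, $b_\delta\to b$, and the conditioning event has positive probability. The next result is \cite[Theorem 5.6]{Su} without its assumptions on the invariant measure and the dual walk.

\begin{theo}\label{main2}
Suppose that the walk satisfies the invariance principle. Let $D$ be a bounded simply connected domain whose boundary is locally analytic at two distinct points $a$ and $b$. Then, as $\delta\to0$, the curve $\gamma^{a,b}_\delta$ converges in law for $d_\U$ to chordal SLE$_2$ in $D$ from $a$ to $b$.
\end{theo}

\begin{proof}
Exchange the roles of $a$ and $b$, so that $\phi(b)=0$ and $\phi(a)=\infty$. By local analyticity, $\phi$ extends to a homeomorphism from $D\cup\{a,b\}$ onto $\H\cup\{0,\infty\}$. Theorem \ref{main1} therefore applies along every sequence $\delta_n\to0$. The limit curve is a compact subset of $\H\cup\{0,\infty\}$, so uniform convergence to it is preserved by $\phi^{-1}$. Hence $\gamma^{a,b}_\delta$ converges to the reversal of SLE$_2$ from $b$ to $a$.

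This reversal has the law of SLE$_2$ from $a$ to $b$. That is a case of Zhan's reversibility theorem \cite{Z2}, but it also follows from what we have just proved. For simple random walk on $\Z^2$ in a square, the weight (\ref{weight}) is unchanged when $\omega$ is reversed. So the limit is reversible in the square, and by conformal invariance in $D$.
\end{proof}

\section{The sign of a harmonic function at a boundary point}

In this section we prove Lemma \ref{sign}. We show that on each side of $b$ the set $\{f_n\ge0\}$ connects the interior of $D$ to $\partial D$. These two connections shield $x_n$ from negative values.

\begin{proof}[Proof of Lemma \ref{sign}]
{\it Step 1.} Let $\zeta$ be $2R$ or $-2R$. For $z\in D$ put $d=\dist(z,\partial D)$, and let $W$ be the component of $D\cap B(z,3d)$ that contains $z$. As $\phi(z)\to\zeta$ we have $d\to0$. So by P \ref{beurling} we can fix $z$ such that $\phi(W)\subset B(\zeta,R/3)$ and $B(z,3d)\subset\frac34\D$. Put $B_\zeta=B(z,d/2)$.

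Let $A_n$ be the set of vertices of $W$ that are joined to an endpoint of an edge meeting $\partial D$ by a path in $W$ on all of whose vertices $f_n\ge0$. Here orientations are ignored, and paths of length zero are allowed. We claim that
\begin{equation}\label{claim}
A_n\cap B_\zeta\ne\emptyset\qquad\text{for all large }n .
\end{equation}

Define $F_n=f_n$ on $V_n(W)\setminus A_n$, and $F_n=0$ at all other vertices of the whole graph. Then $F_n\le f_n$ on $V_n(W)$. Moreover:
\begin{itemize}
\item[($*$)] if $[v,u]\subset B(z,3d)$ is an edge and $F_n(u)>0$, then $[v,u]\subset W$ and $v\notin A_n$.
\end{itemize}
Indeed, if either conclusion failed, $u$ would belong to $A_n$. For large $n$ it follows that
\[
\sum_u p(v,u)F_n(u)\le F_n(v)\qquad\text{for every vertex }v\in B(z,2d),
\]
where the sum includes the edges that meet $\partial D$. To see this, suppose first that $v\notin V_n(W)\setminus A_n$. Then $F_n(v)=0$, and no term is positive by ($*$). If instead $v\in V_n(W)\setminus A_n$, the edges meeting $\partial D$ contribute at most $0$ by ($*$). The others contribute at most $f_n(v)=F_n(v)$, since $f_n$ is harmonic at $v$.

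Thus $F_n(S_k)$ is a supermartingale for the walk that is \emph{not} killed on $\partial D$, until it leaves $B(z,2d)$. Start this walk at vertices $v_n$ tending to a point of $\partial D$ at distance $d$ from $z$, and stop it when it enters $B_\zeta$ or leaves $B(z,2d)$. By the invariance principle, it stops in $B_\zeta$ with probability at least some $c>0$. We have $F_n\ge-o(1)$ everywhere, since $f\ge0$. We have $F_n(v_n)\le o(1)$, since $f\circ\phi$ tends to $0$ at $\partial D$. If $A_n$ misses $B_\zeta$, then $F_n=f_n\ge m$ on $B_\zeta$, for a constant $m>0$ and large $n$. Optional stopping then gives $o(1)\ge cm-o(1)$, which is false for large $n$. This proves (\ref{claim}).

\medskip
{\it Step 2.} Join the closures of $B_{2R}$ and $B_{-2R}$ by a curve, so as to form a compact connected set $\Lambda\subset\{R<|\phi|<3R\}$. For large $n$, $f_n$ is positive at both ends of every edge that meets $\Lambda$. By (\ref{claim}), each of the two discs is joined to $\partial D$ by a path on whose vertices $f_n\ge0$, followed by a part of an edge that meets $\partial D$. The images of these two connections lie in $B(\pm2R,R/2)$ and end on $\R$. Together with $\Lambda$, the connections therefore separate $\{|\phi|\ge3R\}$ from $\{|\phi|\le R\}$ in $D$.

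Suppose that $n$ is large and $f_n(x_n)<0$. Then (M), applied to $-f_n$, gives a path in $D$ from $x_n\in\{|\phi|\ge3R\}$ to $\{|\phi|\le R\}$ on whose vertices $f_n<0$. This path cannot meet $\Lambda$. By planarity it could meet one of the two connections only by sharing a vertex with it, which the signs forbid. This contradicts the separation.
\end{proof}

\end{document}
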